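\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[a4paper,textwidth=14cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\Oe}{\Omega_{\epsilon}}
\newcommand{\Ge}{\Gamma_{\epsilon}}
\newcommand{\he}{\mathcal{H}_{\epsilon}}
\newcommand{\te}{\mathcal{T}_{\epsilon}}
\newcommand{\Ys}{Y^{\ast}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Homogenization of nonlinear reactive transport in an evolving
micro-domain by rescaling around a fixed macroscopic point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the homogenization theorem of Gahn, Neuss-Radu and
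Pop for slow diffusion and advection, with nonlinear bulk and surface
reactions, in a perforated domain whose evolution is prescribed. We fix a
macroscopic point and magnify the problem around it. One exponentially weighted
energy inequality then gives compactness, uniqueness of the limit, and its
periodicity. No estimate for shifts of the solution and no compactness theorem
of Kolmogorov--Simon type is needed. The initial values and the advection field
may converge only weakly, as in the original theorem, and two of the original
assumptions on the evolution are dropped.
\end{abstract}

\section{Introduction}

Precipitation, biofilm growth and swelling change the pore space of a medium
while solutes move through it. When this motion is prescribed, the transport
equation can be pulled back to a fixed $\e$-periodic domain, see \cite{Peter}.
Gahn, Neuss-Radu and Pop \cite{GNP} homogenized the resulting problem for
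diffusion of order $\e^2$, advection of order $\e$, and Lipschitz reactions in
the pores and on their walls. Their main result
\cite[Theorem 2, with Proposition 5 and Corollary 1]{GNP} says that the
unfolded solutions converge strongly to the unique solution of a family of
periodic cell problems, indexed by the macroscopic point $x$. Our purpose is to
prove this result more simply.

The difficulty is that the nonlinear terms require strong convergence, while
the energy estimate gives no regularity in $x$. In \cite{GNP} this regularity
comes from a second, much longer estimate for the difference between the
solution and its lattice shifts. It is combined with a calculus for time
derivatives of unfolded functions and a Banach-valued Kolmogorov--Simon
theorem. The same strategy is used for thin layers in \cite{GN20,GN24}.

We do not prove any regularity of the solution in $x$. Instead we fix $x$ and
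study the function $y\mapsto u_\e(t,\e[x/\e]+\e y)$ on the \emph{whole} magnified
domain, rather than on one cell. It solves a uniformly parabolic equation, and
its energy with weight $e^{-2|y|}$ is bounded. By the Aubin--Lions lemma, a
subsequence converges to a solution on the infinite periodic medium. The same
energy inequality shows that this solution is unique. Hence it is periodic, and
the subsequence need not depend on $x$. This gives convergence for almost every
$x$, and Vitali's theorem finishes the proof.

Several ingredients have a history. For \emph{disconnected} blocks, the dilated
equation of \cite{ADH} is posed on a single cell, and arguing in one fixed block
is an established device in nonlinear double porosity models, see \cite{BLM} and
also \cite{AJPV}. Recently, Eden \cite{Eden} used the stability of cell problems
for disconnected evolving inclusions with strongly convergent data. Here the
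slow phase is connected, so a single cell carries no closed boundary value
problem; the infinite medium and the weight make up for this. Attaching a
blow-up to each macroscopic point is the viewpoint of Alberti and M\"uller
\cite{AM}, and exponential weights in parabolic energy estimates go back at
least to Gaffney \cite{Gaffney}. From \cite{GNP} we take the idea of using the
product of the Jacobian and the concentration as the unknown. A different route
to strong convergence for slow diffusion is the Gronwall estimate of Mielke,
Reichelt and Thomas \cite{MRT} for the distance to the limit. An estimate of that
kind starts from strongly convergent data, which \cite{GNP} does not assume.

Section \ref{sec:model} contains the model and the hypotheses, and Section
\ref{sec:apriori} the weighted inequality. Section \ref{sec:compact} deals with
the convergence of the data. The main result, Theorem \ref{thm:main}, is stated
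and proved in Section \ref{sec:macro}. Section \ref{sec:conclusion} has some
final comments.

\subsection{Original contributions}

The limit model and the convergence theorem are due to \cite{GNP}. This paper
adds:
\begin{enumerate}[label=-]
\item A proof which needs only one estimate for the differential equation, see
Lemma \ref{lem:energy} and Proposition \ref{prop:fixed}, and which uses no
result from \cite{GNP}.
\item Weaker hypotheses. We need neither the shift conditions (A4), (A5) of
\cite{GNP} nor the bound for shifts of the diffusion matrix used in the proof
of \cite[Lemma 2]{GNP}.
\item As a by-product, a short proof of the general compactness criterion
\cite[Theorem 1]{GNP}, see Theorem \ref{thm:criterion}. It is not used for the
main result.
\end{enumerate}

\section{The microscopic model}\label{sec:model}

Let $\Omega\subset\R^n$, $n\geq2$, be an open axis-parallel box with integer
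vertices, let $\e^{-1}\in\N$, and let $Y=(0,1)^n$. The pore part
$\Ys\subset Y$ is a Lipschitz domain whose boundary meets opposite faces of $Y$
in translates of the same set, and $\Gamma=\partial\Ys\setminus\partial Y$. The
sets $\Ys+k$, $k\in\Z^n$, are called cells. For $K\subset\Z^n$ put
\[
G(K)=\operatorname{int}\bigcup_{k\in K}(\overline{\Ys}+k),\qquad
\Sigma(K)=\bigcup_{k\in K}(\Gamma+k).
\]
With $K_\e=\{k:\e(Y+k)\subset\Omega\}$, the reference domain is
$\Oe=\e G(K_\e)$, assumed connected and Lipschitz, and the pore wall is
$\Ge=\e\Sigma(K_\e)$. The infinite medium is $E=G(\Z^n)$. We write $\Oe^h$ for
the union of those sets $\e(\Ys+k)$, $k\in K_\e$, for which all points of
$\e(Y+k)$ have distance greater than $h$ from $\partial\Omega$.

Let $I=(0,T)$. The space $\he$ is $H^1(\Oe)$ with the norm
$(\|z\|_{L^2}^2+\e^2\|\nabla z\|_{L^2}^2)^{1/2}$. The space
$V=H^1_{\mathrm{per}}(\Ys)$ consists of the functions in $H^1(\Ys)$ with equal
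traces on opposite faces, that is, those whose periodic extension is $H^1$ on
bounded parts of $E$. We fix arbitrary $\beta\in(\frac12,1)$ and $p\in[1,2)$ and
set
\[
H=L^2(I\times\Ys),\quad X=L^2(I,H^\beta(\Ys)),\quad
W=L^2(I,H^1(\Ys))\cap H^1(I,H^{-1}(\Ys)).
\]

The unfolding of a function on $I\times\Oe$ or $I\times\Ge$ is
\[
\te z(t,x,y)=z(t,\e[x/\e]+\e y),\qquad x\in\Omega,\quad y\in\Ys
\ \text{ or }\ y\in\Gamma,
\]
where $[\cdot]$ is the integer part. We write $\te z(x)=\te z(\cdot,x,\cdot)$ and
set $\te z(x)=0$ for $x\notin\Omega$. The operator $\te$ is an isometry from
$L^2(I\times\Oe)$ into $L^2(\Omega,H)$, and $\nabla_y\te z=\te(\e\nabla z)$. For
bounded sequences, weak (strong) two-scale convergence \cite{Nguetseng,Allaire}
is the same as weak (strong) $L^2$-convergence of the unfolded sequence, see
\cite{BLM,CDDGZ}. We use it in this form.

The pore space at time $t$ is the image of $\Oe$ under a diffeomorphism
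$S_\e(t,\cdot)$. For a diffusion matrix $D$ and a velocity $\e\tilde q_\e$, the
pulled-back coefficients are
\begin{gather*}
J_\e=\det\nabla S_\e,\qquad D_\e=(\nabla S_\e)^{-1}D(\nabla S_\e)^{-T},\\
v_\e=(\nabla S_\e)^{-1}\partial_tS_\e,\qquad
q_\e=(\nabla S_\e)^{-1}\tilde q_\e(t,S_\e).
\end{gather*}

\begin{definition}[Problem P$_T$]
A weak solution is a function $u_\e\in L^2(I,H^1(\Oe))$ with
$\partial_t(J_\e u_\e)\in L^2(I,H^1(\Oe)')$ and $u_\e(0)=u_\e^0$, such that for
all $\phi\in H^1(\Oe)$ and almost all $t$
\begin{multline}\label{eq:micro}
\langle\partial_t(J_\e u_\e),\phi\rangle
+\int_{\Oe}J_\e\big(\e^2D_\e\nabla u_\e-\e q_\e u_\e+v_\e u_\e\big)
\cdot\nabla\phi\,dx\\
=\int_{\Oe}J_\e f(t,u_\e)\phi\,dx+\e\int_{\Ge}J_\e g(t,u_\e)\phi\,d\sigma .
\end{multline}
\end{definition}

We say that a sequence $z_\e\in L^2(I\times\Oe)$ has property \eqref{eq:S} if,
for each small $h>0$,
\begin{equation}\label{eq:S}\tag{S}
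\|z_\e(\cdot,\cdot+\e\ell)-z_\e\|_{L^2(I\times\Oe^h)}\to0
\qquad\text{as }\e\ell\to0,\quad\ell\in\Z^n .
\end{equation}
Functions of $x$ alone are regarded as constant in time. Our \textbf{hypotheses}
are the following, with constants independent of $\e$.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $S_\e\in C^1(\overline I\times\overline{\Oe})^n$,
$|\nabla S_\e|+\e^{-1}|\partial_tS_\e|\leq C$, and $0<c_0\leq J_\e\leq C_0$.
\item\label{H2} $J_\e\in C^1(\overline I\times\overline{\Oe})$,
$\e|\nabla J_\e|\leq C$, and $\|\partial_tJ_\e\|_{L^2(I,\he')}\leq C$.
\item\label{H3} For some
$S_0\in C^0(\overline\Omega,C^1(\overline I\times\overline{\Ys}))^n$ we have
$\nabla S_\e\to\nabla_yS_0$ and $\e^{-1}\partial_tS_\e\to\partial_tS_0$ strongly
in the two-scale sense.
\item\label{H4} $D$ is symmetric and positive definite. The functions
$f,g:I\times\R\to\R$ are measurable in $t$ and $L$-Lipschitz in the second
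variable, and $\kappa:=|f(\cdot,0)|+|g(\cdot,0)|\in L^2(I)$.
\item\label{H5} $|q_\e|\leq C$ and $\|u_\e^0\|_{L^2(\Oe)}\leq C$. Both sequences
have property \eqref{eq:S}, and they converge weakly in the two-scale sense to
$q_0^\ast$ and $u^0$, respectively.
\end{enumerate}
For fixed $\e$, Problem P$_T$ is a semilinear parabolic problem with Lipschitz
nonlinearities, whose solvability is classical \cite[Chapter III]{Showalter}.
From now on $u_\e$ denotes a weak solution. The limit coefficients are
\[
J_0=\det\nabla_yS_0,\qquad D_0^\ast=(\nabla_yS_0)^{-1}D(\nabla_yS_0)^{-T},\qquad
v_0^\ast=(\nabla_yS_0)^{-1}\partial_tS_0 .
\]
By \ref{H1} and \ref{H3}, $J_0$ is uniformly continuous with
$c_0\leq J_0\leq C_0$, and the matrices $D_\e$, $D_0^\ast$ are uniformly bounded
and uniformly elliptic.

\begin{remark}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item Problem P$_T$ is exactly the problem homogenized in \cite{GNP}, and the
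assumptions made there imply ours. Indeed, \ref{H1}--\ref{H3} are contained in
(A1)--(A3) and (A6). Next, \ref{H4} follows from (AD2) and (AD3), since
$|f(t,0)|\leq L+\int_0^1|f(t,s)|\,ds$, and likewise for $g$. Finally, \ref{H5}
follows from (AD1) and (AD4), with $q_0^\ast=(\nabla_yS_0)^{-1}q_0$. The
convergence in (AD1) is understood for the pulled-back field $q_\e$, which is
how it is used there.
\item Hypothesis \ref{H5} does not imply strong two-scale convergence. It admits
$u_\e^0=\sin(2\pi x_1/\e^2)$ and $q_\e=\sin(t/\e)e_1$.
\end{enumerate}
\end{remark}

We use the following textbook facts. For (F1) and (F2) see
\cite[Section III.1]{Showalter}, and for (F4) see \cite[Theorem 4.26]{Brezis}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Let $\mathcal V\subset\mathcal L\subset\mathcal V'$ be a Gelfand
triple of Hilbert spaces and $z\in L^2(I,\mathcal V)\cap H^1(I,\mathcal V')$.
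Then $z\in C^0(\overline I,\mathcal L)$ and
$\frac{d}{dt}\|z\|_{\mathcal L}^2=2\langle\partial_tz,z\rangle$.
\item\label{F2} (Aubin--Lions) The embedding $W\subset X$ is compact.
\item\label{F3} The trace operator $H^\beta(\Ys)\to L^2(\Gamma)$ is bounded. For
$\theta>0$ and $z\in H^1(\Ys)$,
$\|z\|_{L^2(\Gamma)}^2\leq\theta\|\nabla z\|_{L^2(\Ys)}^2+C_\theta\|z\|_{L^2(\Ys)}^2$.
By summation, this inequality holds for $\Sigma(K)$ and $G(K)$ with the same
constants.
\item\label{F4} (Kolmogorov--Riesz) A bounded family in $L^1(\R^n)$, supported in
a fixed ball, is relatively compact if $\|m(\cdot+\xi)-m\|_{L^1}\to0$ as
$\xi\to0$, uniformly over its members $m$.
\item\label{F5} (Vitali) Let $B$ be a Banach space. A sequence which is bounded
in $L^2(\Omega,B)$ and converges in $B$ almost everywhere converges in
$L^p(\Omega,B)$.
\end{enumerate}

\section{\textit{A priori} estimates}\label{sec:apriori}

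We first consider a problem without $\e$. Let $G=G(K)$ and $\Sigma=\Sigma(K)$ for
a finite or infinite set $K\subset\Z^n$. Let a matrix field $A$ and a vector
field $b$ on $I\times G$, and a function $J$ on $I\times(G\cup\Sigma)$, be
measurable with
\begin{equation}\label{eq:structure}
|A|+|b|\leq\Lambda,\qquad A\xi\cdot\xi\geq\Lambda^{-1}|\xi|^2,\qquad
\Lambda^{-1}\leq J\leq\Lambda .
\end{equation}
Put $\rho(y)=e^{-|y|}$ and
\begin{equation}\label{eq:form}
a(t;w,\phi)=\int_G(A\nabla w+bw)\cdot\nabla\phi\,dy
-\int_GJf\Big(t,\frac wJ\Big)\phi\,dy
-\int_\Sigma Jg\Big(t,\frac wJ\Big)\phi\,d\sigma .
\end{equation}

\begin{definition}[Problem R]
Let $\rho w^0\in L^2(G)$. A function $w$ with $\rho w\in L^2(I,H^1(G))$ solves
Problem R on $G$ with data $(A,b,J,w^0)$ if
\begin{equation}\label{eq:R}
\int_I\Big(-\zeta'\int_Gw\phi\,dy+\zeta\,a(t;w,\phi)\Big)dt
=\zeta(0)\int_Gw^0\phi\,dy
\end{equation}
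for all $\zeta\in C^1(\overline I)$ with $\zeta(T)=0$ and all $\phi\in H^1(G)$
with bounded support.
\end{definition}

\begin{lemma}\label{lem:energy}
Problem R has at most one solution. Any solution satisfies
\[
\|\rho w\|_{L^2(I,H^1(G))}+\|\partial_t(\rho w)\|_{L^2(I,H^1(G)')}
\leq C\big(1+\|\rho w^0\|_{L^2(G)}\big),
\]
where $C$ depends only on $\Lambda$, $L$, $\|\kappa\|_{L^2}$, $T$ and $\Ys$.
\end{lemma}

\begin{proof}
The field $\gamma=\nabla\rho/\rho$ has length one, and $\rho\in H^1(\R^n)$. The
maps $s\mapsto Jf(t,s/J)$ and $s\mapsto Jg(t,s/J)$ are $L$-Lipschitz and bounded
by $\Lambda\kappa(t)$ at $s=0$. Since $\rho\nabla w=\nabla(\rho w)-\rho w\gamma$
and $\nabla(\rho\psi)=\rho(\nabla\psi+\psi\gamma)$, we get from \ref{F3}
\begin{equation}\label{eq:bounded}
|a(t;w,\rho\psi)|\leq C\big(\kappa(t)+\|\rho w\|_{H^1(G)}\big)\|\psi\|_{H^1(G)}
\qquad\text{for }\rho w,\,\psi\in H^1(G).
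\end{equation}
For $\rho w_1,\rho w_2\in H^1(G)$ and $z=\rho(w_1-w_2)$, the same identities,
Young's inequality and \ref{F3} with small $\theta$ give, for some $c>0$,
\begin{equation}\label{eq:coercive}
\begin{aligned}
a(t;w_1,\rho z)-a(t;w_2,\rho z)
&\geq\int_G\big(A(\nabla z-z\gamma)+bz\big)\cdot(\nabla z+z\gamma)\,dy\\
&\qquad-L\|z\|_{L^2(G)}^2-L\|z\|_{L^2(\Sigma)}^2\\
&\geq c\|z\|_{H^1(G)}^2-C\|z\|_{L^2(G)}^2 .
\end{aligned}
\end{equation}

Let $w$ be a solution and take $\phi=\rho\psi$ in \eqref{eq:R}. Functions with
bounded support are dense in $H^1(G)$, so by \eqref{eq:bounded} every
$\psi\in H^1(G)$ is allowed. Thus $\rho w\in H^1(I,H^1(G)')$, with
\begin{equation}\label{eq:dt}
\langle\partial_t(\rho w),\psi\rangle=-a(t;w,\rho\psi),\qquad
(\rho w)(0)=\rho w^0 .
\end{equation}
If $w_1,w_2$ are two solutions, \ref{F1} and \eqref{eq:coercive} give
$\frac{d}{dt}\|z\|_{L^2}^2\leq C\|z\|_{L^2}^2$ with $z(0)=0$, hence $z=0$. For one
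solution $w$, use \eqref{eq:coercive} with $w_1=w$, $w_2=0$, and bound
$a(t;0,\rho z)$ by \eqref{eq:bounded}. This yields, for $z=\rho w$,
\[
\frac{d}{dt}\|z\|_{L^2(G)}^2+c\|z\|_{H^1(G)}^2
\leq C\|z\|_{L^2(G)}^2+C\kappa^2 .
\]
Gronwall's inequality bounds $z$ in $L^2(I,H^1(G))$. The bound for
$\partial_tz$ then follows from \eqref{eq:dt} and \eqref{eq:bounded}.
\end{proof}

\subsection{Estimates for the rescaled functions}

For $x\in\Omega$ and a function $z_\e$ on $I\times\Oe$ define
\[
z_\e^x(t,y)=z_\e(t,\e[x/\e]+\e y),\qquad y\in E_\e^x:=G(K_\e-[x/\e]).
\]
For fixed $x$, each bounded part of $E$ lies in $E_\e^x$ once $\e$ is small. On
the cells of $E_\e^x$ we have
\begin{equation}\label{eq:cells}
z_\e^x(t,y+k)=\te z_\e(t,x+\e k,y),\qquad y\in\Ys .
\end{equation}
We set
\[
w_\e=J_\e u_\e,\qquad w_\e^0=J_\e(0)u_\e^0,\qquad
b_\e=\e^{-1}v_\e-q_\e-\e J_\e^{-1}D_\e\nabla J_\e .
\]
Because $J_\e\nabla u_\e=\nabla w_\e-w_\e J_\e^{-1}\nabla J_\e$, the integrand on
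the left of \eqref{eq:micro} equals
$(D_\e\,\e\nabla w_\e+b_\e w_\e)\cdot\e\nabla\phi$. Under the rescaling,
$\e\nabla$ becomes $\nabla_y$, while $dx$ and $\e\,d\sigma$ both produce the
factor $\e^n$. Therefore
\begin{equation}\label{eq:rescaled}
w_\e^x\ \text{ solves Problem R on $E_\e^x$ with data }
\big(D_\e^x,b_\e^x,J_\e^x,(w_\e^0)^x\big).
\end{equation}
By our hypotheses, \eqref{eq:structure} holds with $\Lambda$ independent of $\e$
and $x$. Let
\[
N_\e(x)=\|\te u_\e^0(x)\|_{L^2(\Ys)},\qquad
M_\e(x)=\sum_{k\in\Z^n}e^{-|k|}N_\e(x+\e k).
\]
Then $\|\rho\,(w_\e^0)^x\|_{L^2}\leq CM_\e(x)$ by \eqref{eq:cells}, and Lemma
\ref{lem:energy} gives
\begin{equation}\label{eq:local}
\|\rho w_\e^x\|_{L^2(I,H^1(E_\e^x))}
+\|\partial_t(\rho w_\e^x)\|_{L^2(I,H^1(E_\e^x)')}\leq C\big(1+M_\e(x)\big).
\end{equation}
By Minkowski's inequality,
$\|M_\e\|_{L^2(\R^n)}\leq C\|u_\e^0\|_{L^2(\Oe)}\leq C$. Restricting
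\eqref{eq:local} to $\Ys$ and integrating in $x$, we obtain
\begin{equation}\label{eq:global}
\|\te w_\e\|_{L^2(I\times\Omega,H^1(\Ys))}\leq C .
\end{equation}

\section{Two-scale compactness results}\label{sec:compact}

We now show that the data in \eqref{eq:rescaled} converge for almost every fixed
$x$. Property \eqref{eq:S} is used only through the following statement about
real-valued functions. The step from lattice shifts to arbitrary shifts is the
one in \cite{NJ,GNP}.

\begin{lemma}\label{lem:scalar}
Let $z_\e$ be bounded in $L^2(I\times\Oe)$ with property \eqref{eq:S}, and let
$\Phi:H\to\R$ be Lipschitz with $\Phi(0)=0$. Then the functions
$m_\e(x)=\Phi(\te z_\e(x))$ are relatively compact in $L^1(\R^n)$. In
particular, if $\te z_\e\rightharpoonup z_0$ in $L^2(\Omega,H)$, then
$(\te z_\e,\psi)_H\to(z_0,\psi)_H$ in $L^1(\Omega)$ for each $\psi\in H$.
\end{lemma}

\begin{proof}
The $m_\e$ are bounded in $L^2$, vanish outside $\Omega$, and are constant on the
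cubes $\e(Y+k)$. A point $x+\xi$ lies in the same cube as $x+\e\ell$ for one of
the $2^n$ vectors $\ell\in[\xi/\e]+\{0,1\}^n$, and these satisfy
$|\e\ell|\leq|\xi|+\sqrt n\,\e$. So for $|\xi|+\sqrt n\,\e<h$,
\[
\|m_\e(\cdot+\xi)-m_\e\|_{L^1(\R^n)}\leq C\sqrt h
+C\sum_\ell\|z_\e(\cdot,\cdot+\e\ell)-z_\e\|_{L^2(I\times\Oe^h)} .
\]
Here the first term bounds, by the Cauchy--Schwarz inequality, the integral over
the $2h$-neighbourhood of $\partial\Omega$. The right side is small if we choose
first $h$, and then $|\xi|$ and $\e$, small. For each of the finitely many
remaining $\e$, the left side tends to zero with $\xi$. Now apply \ref{F4}.
\end{proof}

For a function $z_0(t,x,y)$, let $z_0^x$ be the periodic extension of
$z_0(\cdot,x,\cdot)$ to $I\times E$. We put
\[
w^0=J_0(0)u^0,\qquad b_0=v_0^\ast-q_0^\ast-J_0^{-1}D_0^\ast\nabla_yJ_0 .
\]
The existence of $\nabla_yJ_0$ is part of the next lemma.

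\begin{lemma}\label{lem:data}
Every sequence $\e\to0$ has a subsequence along which, for almost every
$x\in\Omega$, we have $\sup_\e M_\e(x)<\infty$ and, on every cell $Z=\Ys+k$,
\begin{align*}
D_\e^x&\to(D_0^\ast)^x&&\text{in }L^2(I\times Z),\\
J_\e^x&\to J_0^x&&\text{in }L^2(I\times Z)\text{ and in }L^2(I\times(\Gamma+k)),\\
b_\e^x&\rightharpoonup b_0^x&&\text{weakly$^\ast$ in }L^\infty(I\times Z),\\
(w_\e^0)^x&\rightharpoonup(w^0)^x&&\text{weakly in }L^2(Z).
\end{align*}
Moreover, $|\nabla_yJ_0^x|\leq C$ on $I\times E$.
\end{lemma}

\begin{proof}
First we check that $\te J_\e(0)\to J_0(0)$ in $L^2(\Omega\times\Ys)$, the argument
$0$ being time. From $\|z\|_{L^2}^2\leq\|z\|_{\he'}\|z\|_{\he}$ and \ref{H2} we
get $\|J_\e(t)-J_\e(0)\|_{L^2(\Oe)}\leq Ct^{1/4}$. Averaging over $t\in(0,\tau)$
gives
\[
\|\te J_\e(0)-J_0(0)\|_{L^2}\leq C\tau^{1/4}
+\tau^{-1/2}\|\te J_\e-J_0\|_{L^2(\Omega,H)}
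+\sup_{t\leq\tau}\|J_0(t)-J_0(0)\|_{L^2}.
\]
Let $\e\to0$, using \ref{H1} and \ref{H3}, and then $\tau\to0$.

Let $(\psi_j)$ be dense in $H$. By the above, \ref{H3}, \ref{H5} and Lemma
\ref{lem:scalar}, the countably many functions of $x$
\[
\te\nabla S_\e,\quad\te(\e^{-1}\partial_tS_\e),\quad\te J_\e(0),\qquad
(\te q_\e,\psi_j)_H,\quad(\te u_\e^0,\psi_j)_H,\quad N_\e
\]
converge along a subsequence, componentwise in $L^1(\R^n,H)$ or $L^1(\R^n)$.
Translations are continuous in $L^1$, so for each $k$ their translates by $\e k$
have the same limits. Summing over $k$, we see that $M_\e$ converges in $L^1$ as
well. Along a diagonal subsequence, all these convergences hold almost
everywhere.

Fix a point $x$ at which they hold. Then $M_\e(x)$ is bounded, so $(u_\e^0)^x$ is
bounded in $L^2(Z)$. By \eqref{eq:cells}, $(u_\e^0)^x\rightharpoonup(u^0)^x$ and
$q_\e^x\rightharpoonup(q_0^\ast)^x$ weakly in $L^2$ on each cell. By
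\eqref{eq:cells} and \ref{H1}, the uniformly bounded functions $D_\e^x$,
$J_\e^x$, $1/J_\e^x$, $\e^{-1}v_\e^x$ and $J_\e^x(0)$ converge strongly in $L^2$
on each cell to the corresponding limit coefficients. Since
$|\nabla_yJ_\e^x|\leq C$ on $I\times E_\e^x$, it follows that
$|\nabla_yJ_0^x|\leq C$ on $I\times E$ and that
$\nabla_yJ_\e^x\rightharpoonup\nabla_yJ_0^x$. The traces of $J_\e^x$ converge by
\ref{F3}, because $\theta$ is arbitrary. Finally, each product in $b_\e^x$ and
$(w_\e^0)^x$ has at most one factor that converges only weakly, so these products
converge as claimed.
\end{proof}

Lemma \ref{lem:scalar} also gives the general criterion \cite[Theorem 1]{GNP},
without its hypothesis on shifts of the gradient; for disconnected inclusions
compare \cite{Gahn}. The reader interested only in the homogenization theorem
may go on to Section \ref{sec:macro}.

\begin{theorem}\label{thm:criterion}
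Let $\|z_\e\|_{L^2(I,\he)}+\|\partial_tz_\e\|_{L^2(I,\he')}\leq C$, and let $z_\e$
have property \eqref{eq:S}. Then a subsequence of $\te z_\e$ converges in
$L^p(\Omega,X)$ to some $z_0\in L^2(I\times\Omega,V)$.
\end{theorem}

\begin{proof}
Given $\phi_k\in H_0^1(\Ys)$ for $k\in K_\e$, define $\phi\in\he$ by
$\phi(\e k+\e y)=\phi_k(y)$. With $z_{\e,k}(t,y)=z_\e(t,\e k+\e y)$,
\[
\|\phi\|_{\he}^2=\e^n\sum_k\|\phi_k\|_{H^1(\Ys)}^2,\qquad
\langle\partial_tz_\e,\phi\rangle=\e^n\sum_k\langle\partial_tz_{\e,k},\phi_k\rangle .
\]
Taking the supremum over $(\phi_k)$ gives
$\|\partial_t\te z_\e\|_{L^2(\Omega,H^{-1}(\Ys))}\leq\|\partial_tz_\e\|_{\he'}$
for almost all $t$; this is the duality idea of \cite[Proposition 3]{GNP}. Hence
a subsequence of $\te z_\e$ converges weakly in $L^2(\Omega,W)$ to some $z_0$.
If $x$ and $x+\e e_i$ lie in $\Omega$, the trace of $\te z_\e(x)$ on $\{y_i=1\}$
is that of $\te z_\e(x+\e e_i)$ on $\{y_i=0\}$. So $z_0$ takes values in $V$.

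Let $(\psi_j)$ be dense in $H$. For every $\eta>0$ there is $m\in\N$ such that
the Ehrling-type inequality
\[
\|z\|_X\leq\eta\|z\|_W+m\sum_{j\leq m}|(z,\psi_j)_H|
\]
holds on $W$. Otherwise there would be unit vectors of $X$, bounded in $W$ and
tending weakly to zero in $H$, contrary to \ref{F2}. Apply the inequality to
$\te z_\e(x)-z_0(x)$ and integrate over $\Omega$. Lemma \ref{lem:scalar} gives
$\limsup\|\te z_\e-z_0\|_{L^1(\Omega,X)}\leq C\eta$. Let $\eta\to0$ and
interpolate with the bound in $L^2(\Omega,X)$.
\end{proof}

\section{Derivation of the macroscopic model}\label{sec:macro}

We pass to the limit at one macroscopic point. Let R$^x$ denote Problem R on $E$
with the periodic data $\big((D_0^\ast)^x,b_0^x,J_0^x,(w^0)^x\big)$. For almost
every $x$ these data satisfy \eqref{eq:structure}, with $\Lambda$ independent of
$x$, and $\rho\,(w^0)^x\in L^2(E)$.

\begin{proposition}\label{prop:fixed}
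Take a subsequence and a point $x$ as in Lemma \ref{lem:data}. Then R$^x$ has a
unique solution $w$, and $w$ is $Y$-periodic. Without any further extraction,
$\te w_\e(x)\to w$ in $X$ and $\te u_\e(x)\to w/J_0^x$ in $H$ and in
$L^2(I\times\Gamma)$.
\end{proposition}

\begin{proof}
The right side of \eqref{eq:local} is bounded. On each cell $Z=\Ys+k$, the
sequence $w_\e^x$ is therefore bounded in $L^2(I,H^1(Z))\cap H^1(I,H^{-1}(Z))$.
By \ref{F2} and a diagonal argument, every subsequence has a further subsequence
converging to some $w$, weakly in $L^2(I,H^1(E\cap B))$ for every ball $B$ and
strongly in $L^2(I,H^\beta(Z))$ for every cell $Z$. Lower semicontinuity in
\eqref{eq:local} gives $\rho w\in L^2(I,H^1(E))$.

Fix $\zeta$ and $\phi\in H^1(E)$ as in \eqref{eq:R}. For small $\e$, the identity
\eqref{eq:R} for $w_\e^x$ involves a fixed finite set of cells. We let $\e\to0$
on each of them, using Lemma \ref{lem:data} and the fact that multiplication by a
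uniformly bounded sequence which converges in measure preserves strong
$L^2$-convergence.
\begin{enumerate}[label=-]
\item In the diffusion term, $\nabla w_\e^x$ converges weakly and
$D_\e^x\nabla\phi$ strongly in $L^2$.
\item In the advection term, $b_\e^x$ converges weakly$^\ast$ in $L^\infty$ and
$w_\e^x\nabla\phi$ strongly in $L^1$.
\item By \ref{F3}, $w_\e^x\to w$ in $L^2(I\times Z)$ and in
$L^2(I\times(\Gamma+k))$. So $u_\e^x=w_\e^x/J_\e^x\to w/J_0^x$ in both spaces.
Since $f$ and $g$ are Lipschitz, both reaction terms converge.
\item The remaining two terms are linear in $w_\e^x$ and $(w_\e^0)^x$.
\end{enumerate}
Thus $w$ solves R$^x$. By Lemma \ref{lem:energy} it is the only solution, so the
further extraction was unnecessary. Taking $k=0$ gives the stated convergences.

For $k\in\Z^n$, the function $w(\cdot,\cdot+k)$ also solves R$^x$, because the
data are periodic and $\rho/\rho(\cdot+k)\in W^{1,\infty}(\R^n)$. By uniqueness it
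equals $w$.
\end{proof}

By the last assertion of Lemma \ref{lem:data}, multiplication by $J_0$ is an
isomorphism of $L^2(I\times\Omega,V)$. Hence \ref{F1} gives a meaning to the
initial condition in the limit problem.

\begin{definition}[Problem P$_M$]
A weak solution is a function $u_0\in L^2(I\times\Omega,V)$ with
$\partial_t(J_0u_0)\in L^2(I,L^2(\Omega,V'))$ and $(J_0u_0)(0)=J_0(0)u^0$, such
that for all $\phi\in L^2(\Omega,V)$ and almost all $t$
\begin{multline*}
\langle\partial_t(J_0u_0),\phi\rangle
+\int_\Omega\int_{\Ys}J_0\big(D_0^\ast\nabla_yu_0-q_0^\ast u_0+v_0^\ast u_0\big)
\cdot\nabla_y\phi\,dy\,dx\\
=\int_\Omega\int_{\Ys}J_0f(t,u_0)\phi\,dy\,dx
+\int_\Omega\int_\Gamma J_0g(t,u_0)\phi\,d\sigma\,dx .
\end{multline*}
\end{definition}

\begin{theorem}\label{thm:main}
Assume \ref{H1}--\ref{H5}. Problem P$_M$ has exactly one weak solution $u_0$. It
belongs to $C^0(\overline I,L^2(\Omega\times\Ys))$, and $u_0(0)=u^0$. For all
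$p\in[1,2)$ and $\beta\in(\frac12,1)$, the whole sequence satisfies
\begin{equation}\label{eq:conv}
\begin{aligned}
\te(J_\e u_\e)&\to J_0u_0&&\text{in }L^p(\Omega,L^2(I,H^\beta(\Ys))),\\
\te u_\e&\to u_0&&\text{in }L^p(\Omega,L^2(I\times\Ys))
\text{ and in }L^p(\Omega,L^2(I\times\Gamma)).
\end{aligned}
\end{equation}
Moreover, $f(\cdot,u_\e)\to f(\cdot,u_0)$ in $\Oe$ and
$g(\cdot,u_\e)\to g(\cdot,u_0)$ on $\Ge$, weakly in the two-scale sense. For
$\phi\in C_c^\infty(I\times\overline\Omega,V)$ and $\phi_\e(t,x)=\phi(t,x,x/\e)$,
\begin{equation}\label{eq:convdt}
\int_I\langle\partial_t(J_\e u_\e),\phi_\e\rangle\,dt\to
\int_I\langle\partial_t(J_0u_0),\phi\rangle\,dt .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: uniqueness.} Let $u\in L^2(I\times\Omega,V)$ and $w=J_0u$. We claim
that $u$ solves P$_M$ if and only if $w^x$ solves R$^x$ for almost every $x$.

Let $a_\#^x$ be the form \eqref{eq:form} of R$^x$ with the integrals taken only
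over $\Ys$ and $\Gamma$. It satisfies
$|a_\#^x(t;w,\psi)|\leq C(\kappa(t)+\|w\|_V)\|\psi\|_V$, and the flux in P$_M$
equals $D_0^\ast\nabla_yw+b_0w$. Since products $\eta(x)\psi(y)$ span a dense
subspace of $L^2(\Omega,V)$, Problem P$_M$, including the initial condition and
the regularity of $\partial_tw$, is equivalent to
\begin{equation}\label{eq:cell}
\int_I\Big(-\zeta'\int_{\Ys}w^x\psi\,dy+\zeta\,a_\#^x(t;w^x,\psi)\Big)dt
=\zeta(0)\int_{\Ys}(w^0)^x\psi\,dy
\end{equation}
for almost every $x$, all $\psi\in V$ and all $\zeta$ as in \eqref{eq:R}. By
separability, the exceptional set can be chosen independently of $(\zeta,\psi)$.

As $w^x$ and the data are periodic, summing over the cells shows that
\eqref{eq:R} with test function $\phi$ is the identity \eqref{eq:cell} with
$\psi=\sum_k\phi(\cdot+k)\in V$. Every $\psi\in V$ arises in this way: take
$\phi=\chi\psi$, where $\chi\in C_c^\infty(\R^n)$ and $\sum_k\chi(\cdot+k)=1$.
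This proves the claim, and uniqueness follows from Lemma \ref{lem:energy}.

\emph{Step 2: existence and convergence.} Given any sequence $\e\to0$, choose a
subsequence by Lemma \ref{lem:data}. For almost every $x$, let
$w_0(\cdot,x,\cdot)\in L^2(I,V)$ be the restriction to $\Ys$ of the periodic
solution in Proposition \ref{prop:fixed}, and set $u_0=w_0/J_0$. By that
proposition, the convergences in \eqref{eq:conv} hold for almost every fixed $x$.
In particular, the limits are measurable in $x$. By \eqref{eq:global}, \ref{F3}
and $J_\e\geq c_0$, the three sequences are bounded in the corresponding spaces
with exponent $2$ in place of $p$. So \ref{F5} gives \eqref{eq:conv} along the
subsequence.

Lower semicontinuity in \eqref{eq:global} gives $w_0\in L^2(I\times\Omega,V)$. By
Step 1, $u_0$ is the unique solution of P$_M$. The limit thus does not depend on
the subsequence, and the whole sequence converges.

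\emph{Step 3: the remaining assertions.} By \ref{F1}, $w_0$ is continuous in time
with values in $L^2(\Omega\times\Ys)$. The same holds for $u_0$, since $1/J_0$ is
uniformly continuous, and $u_0(0)=u^0$.

The unfolded reaction terms $f(\cdot,\te u_\e)$ and $g(\cdot,\te u_\e)$ converge
to $f(\cdot,u_0)$ and $g(\cdot,u_0)$ in the last two spaces of \eqref{eq:conv},
respectively. They are bounded in $L^2$, so they converge weakly in $L^2$.

Finally, the left side of \eqref{eq:convdt} equals
$-(\te w_\e,\te\partial_t\phi_\e)_{L^2(\Omega,H)}$. In $L^2(\Omega,H)$ we have
$\te w_\e\rightharpoonup w_0$ and, as $\phi$ is smooth in $x$,
$\te\partial_t\phi_\e\to\partial_t\phi$. The limit is
$-(w_0,\partial_t\phi)_{L^2(\Omega,H)}$, which is the right side of
\eqref{eq:convdt}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

With diffusion of order $\e^2$, the macroscopic point is only a parameter of the
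limit problem, and it can be treated as a parameter throughout the proof. The
weight $e^{-|y|}$ makes this possible even though the pore space is connected.
The homogenization theorem then reduces to the continuous dependence of one
parabolic problem on its data. The shift hypothesis on $q_\e$ and $u_\e^0$ serves
only to make these data converge, with bounds, at almost every point, and it
never has to be transferred to the solution. The argument relies on uniqueness
for the limit problem on the infinite medium, and it gives no rate of
convergence.

\end{document}
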